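\documentclass[12pt]{article}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\im{{\rm Im}\,}
\def\re{{\rm Re}\,}
\def\ecm{\,e\,{\rm cm}}
\begin{document}

\begin{center}
{\large\bf MAXIMAL VIOLATION OF LEPTON EDM SCALING IN SUSY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{Abstract}
\medskip
We determine how far a nonuniversal smuon trilinear coupling can raise the muon electric dipole moment (EDM) above the scaling value $(m_\mu/m_e)d_e$ in MSSM. Radiative corrections pass the smuon phase on to the electron. The enhancement is therefore finite, and we obtain it in closed form at leading logarithmic order. For a spectrum with a single mass scale the muon EDM remains below the reach of the PSI experiment. With selectrons, winos and Higgsinos of a few TeV and a heavy second Higgs doublet, scaling is violated by seven orders of magnitude with no cancellation, and the enhancement approaches the limit of $2.9\times10^{7}$ set by QED. We give explicit parameters with $d_\mu\simeq10^{-21}\ecm$ which satisfy the current constraints on $d_e$ and $g_\mu-2$, and we show analytically that their vacuum is long lived. This value is ten times the largest found in earlier supersymmetric analyses that respect the electron EDM limit.

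\section{Introduction}

We begin with the experimental situation. The electron EDM obeys $|d_e|<4.1\times10^{-30}\ecm$ \cite{jila}. The direct limit on the muon EDM is near $10^{-19}\ecm$ \cite{fnal}, and an experiment at PSI aims at $6\times10^{-23}\ecm$ \cite{psi}. If CP violation is flavor blind, then
\beq
R\equiv\frac{d_\mu/m_\mu}{d_e/m_e}
\eeq
is close to one. In general the electron limit gives
\beq
|d_\mu|<8.5\times10^{-28}\,|R|\ecm ,
\label{dmuR}
\eeq
so a signal at PSI requires $|R|>7\times10^4$.

Several ways to obtain a large $R$ in supersymmetry have been studied. Ibrahim and Nath \cite{in1,in2} use nonuniversal trilinear couplings, with the chargino and neutralino loops arranged to cancel for the electron but not for the muon. They find $R$ up to $10^2$ and $d_\mu\sim10^{-23}\ecm$. The analyses of Refs.~\cite{fms,rs,hiller} reach $10^{-22}\ecm$ through smuon--stau mixing, which is restricted by $\tau\to\mu\gamma$. With the electron limit of that time, this required only $R$ of a few hundred. In Ref.~\cite{hiller} the phases are confined to the heavier generations and the electron limit is taken to hold automatically. A recent study of the $B-L$ extension of MSSM also finds at most $10^{-22}\ecm$, mainly from a flavor blind phase \cite{bl}.

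A complex $A_\mu$ is the simplest source of a muon EDM \cite{rs}, and large trilinears not proportional to the Yukawa couplings have been considered before \cite{bfpt}. Ref.~\cite{chs} obtains large muon EDMs in nonsupersymmetric models, and notes that in MSSM large trilinears are threatened by fine tuning of the lepton mass and by charge breaking minima. There is also a third difficulty. A phase placed in one trilinear coupling spreads to the other soft terms under renormalization, as is known for $A_t$ \cite{gw,oprs}. At the present electron limit this matters even for a coupling as small as the muon Yukawa.

Finally, there is a limit which holds in any model. A muon EDM induces an electron EDM through three loop QED diagrams \cite{gkr}. The corrected result is \cite{egp}
\beq
d_e^{\rm QED}=\frac{m_e}{m_\mu}\frac{d_\mu}{R_{\rm QED}},\qquad
\frac1{R_{\rm QED}}=\Big(\frac{19}{4}\zeta(3)-\frac{71}{24}\Big)\Big(\frac\alpha\pi\Big)^3=\frac{1}{2.9\times10^7}.
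\label{qed}
\eeq
Thus $|R|$ can exceed $2.9\times10^7$ only if some other contribution cancels against this one.

In this paper we address all three difficulties and show that MSSM can reach the QED limit. The one loop amplitudes and the renormalization group equations are taken from the literature. To our knowledge the formula for $R$ in Sec.~3, its consequences in Sec.~4, and the solutions in Sec.~6 are new. Sec.~2 discusses the muon EDM and Sec.~5 the lifetime of the vacuum.

\section{The muon EDM from a nonuniversal trilinear coupling}

We consider MSSM with the three lepton numbers separately conserved, so that there is no lepton flavor violation. The sign conventions are those of Ref.~\cite{martin}. We write the trilinear couplings as $T_l=y_lA_l$ and the soft Higgs mixing as $b=B\mu$. We also set $v_1=v\cos\beta$ and $v_2=v\sin\beta$ with $v=174$ GeV. At $M_X=2\times10^{16}$ GeV we take $A_\mu$ to be complex and all other soft parameters, as well as $\mu$, to be real. We neglect the CKM phase and assume that the strong CP problem is solved.

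The left-right entry of the slepton mass matrix is
\beq
X_l=T_lv_1-y_l\mu^*v_2 .
\label{X}
\eeq
We denote the smuon mass eigenvalues by $m_-<m_+$. In the basis where the lepton mass is real and positive, the dipole moments follow from one complex amplitude $C_l$,
\beq
\Delta a_l=2m_l\,\re C_l,\qquad d_l=e\,\im C_l .
\eeq
The overall sign convention for $d_l$ drops out of $R$.

For large $X_\mu$ the bino--smuon loop dominates. Its contributions to the dipole and to the muon mass are \cite{bfpt,moroi}
\beq
C_\mu=-\frac{g'^2}{16\pi^2}M_1^*X_\mu J_\mu,\qquad
\delta m=-\frac{g'^2}{16\pi^2}M_1^*X_\mu I .
\label{Cmu}
\eeq
With $\Delta(M,m)=xm^2+(1-x)|M|^2$ and $\Delta_\pm=\Delta(M_1,m_\pm)$, the loop functions are
\beq
J_\mu=\int_0^1\!dx\,\frac{x^2(1-x)}{\Delta_-\Delta_+},\qquad
I=\int_0^1\!dx\,\frac{\ln(\Delta_+/\Delta_-)}{m_+^2-m_-^2}.
\eeq
These expressions hold to all orders in the smuon mixing. For $p=m_-^2/M_1^2-1$ and $q=m_+^2/M_1^2-1$ one has
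\beq
J_\mu=\frac{f(p)-f(q)}{(q-p)M_1^4},\qquad
f(p)=\frac1{2p}+\frac1{p^2}-\frac{(1+p)\ln(1+p)}{p^3}.
\label{Jclosed}
\eeq

Two consequences of Eq.~(\ref{Cmu}) will be useful. First, $I$ and $J_\mu$ are the averages, over $m_-^2\le m^2\le m_+^2$, of $\int dx\,x/\Delta$ and $\int dx\,x^2(1-x)/\Delta^2$, where $\Delta=\Delta(M_1,m)$. Since
\[
\frac{\Delta}{x(1-x)}=\frac{m^2}{1-x}+\frac{|M_1|^2}{x}\ge(m+|M_1|)^2 ,
\]
we obtain
\beq
|d_\mu|\le\frac{e\,|\delta m|}{(|M_1|+m_-)^2}.
\label{dmax}
\eeq
If the muon mass is not fine tuned, then $|\delta m|\le m_\mu$, and this is an upper limit on the bino contribution.

Second, the physical mass is $m_\mu=y_\mu v_1+\delta m$, up to percent level corrections which multiply $y_\mu$ by a real factor. For real $M_1$ the shift $\delta m$ is a real multiple of $X_\mu$, so it drops out of $\im(m_\mu^*X_\mu)$. For real $\mu$, Eq.~(\ref{X}) then gives
\beq
\im(y_\mu^*T_\mu)=\frac{m_\mu\,\im X_\mu}{v^2\cos^2\beta}.
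\label{inv}
\eeq
This relation holds even when $\delta m$ is comparable to $m_\mu$.

\section{Transfer of the smuon phase to the electron}

The form of the induced electron EDM is fixed by symmetry. A rephasing of the right handed muon superfield multiplies $y_\mu$ and $T_\mu$ by a common phase. Hence $d_e$ depends on them only through $|y_\mu|^2$, $|T_\mu|^2$ and the complex number $y_\mu^*T_\mu$. CP conjugates this number and reverses the sign of $d_e$. Electron chirality supplies a factor of $m_e$. To every order in perturbation theory, therefore,
\beq
d_e=m_e\,\im(y_\mu^*T_\mu)\times(\mbox{a CP even function}).
\label{rule}
\eeq
By Eqs.~(\ref{Cmu}) and (\ref{inv}), $d_\mu$ is proportional to the same invariant. Thus $R$ cannot be made large by adjusting the size of this invariant, since it cancels in the ratio. We now compute the terms in Eq.~(\ref{rule}) which are enhanced by the logarithm of $M_X$.

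Let $t=\ln(Q/\tilde m)$, where $\tilde m$ is the average smuon mass. The terms of the renormalization group equations \cite{martin,mv} which carry the phase are
\begin{align}
&\frac{d\,\im B}{dt}=\frac{d\,\im A_e}{dt}=\frac{\im(y_\mu^*T_\mu)}{8\pi^2},\nonumber\\
&\frac{d}{dt}\frac{\im M_i}{g_i^2}=\frac{2c_i\,\im(y_\mu^*T_\mu)}{(16\pi^2)^2},\qquad (c_1,c_2)=\Big(\frac{18}5,\,2\Big),
\label{rge}
\end{align}
where $g_1^2=\frac53g'^2$ and $g_2=g$. The parameter $\mu$ stays real, and $\im A_\mu$ is constant up to terms of order $|y_\mu|^2$. The induced phases also feed back through the gaugino masses and the third generation. This changes the result by about one percent or less for $\tan\beta\le10$, and we drop it.

Integrating down from $M_X$ we find
\beq
\im B=\im A_e=-\eta,\qquad \im M_i=-\epsilon_i\eta,
\eeq
where
\beq
\eta=\frac{t_{\rm eff}}{8\pi^2}\,\im(y_\mu^*T_\mu),\qquad
\epsilon_1=\frac{6g'^2}{16\pi^2},\qquad \epsilon_2=\frac{2g^2}{16\pi^2}.
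\label{eta}
\eeq
The invariant in $\eta$ is evaluated at $\tilde m$, and
\beq
t_{\rm eff}=\int dt\,\frac{|y_\mu(t)|^2}{|y_\mu(0)|^2}
=\int dt\,\Big[\frac{\alpha_2(0)}{\alpha_2(t)}\Big]^3\Big[\frac{\alpha_1(0)}{\alpha_1(t)}\Big]^{3/11}.
\eeq
The range of $t$ is about 31. The integrand equals $1$, $0.71$ and $0.47$ at the beginning, middle and end of the range, so $t_{\rm eff}\simeq22$.

Next we rephase a Higgs doublet to make $b$, and with it the vacuum expectation values, real. This replaces $\mu^*$ by $\mu(1+i\theta)$, where $\theta=-\mu\eta/b$. Using $b=m_A^2\sin\beta\cos\beta$ we get
\beq
\im(\mu^*\tan\beta)=-\rho\,\eta,\qquad \rho\equiv\frac{\mu^2}{m_A^2\cos^2\beta}.
\label{rho}
\eeq

We take a common mass $m_{\tilde e}$ for the selectrons and the electron sneutrino. To leading order in the electroweak mass insertions, the one loop terms which can carry a phase are \cite{fms,moroi}
\beq
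C_e=\frac{m_e}{16\pi^2}\Big[g'^2M_1^*(\mu^*\tan\beta-A_e)J_e
+\mu^*\tan\beta\Big(g^2M_2^*K_2-\frac{g'^2}2M_1^*K_1\Big)\Big].
\label{Ce}
\eeq
Here
\begin{align}
J_e&=\int_0^1\!dx\,\frac{x^2(1-x)}{\Delta(M_1,m_{\tilde e})^2},\qquad
K_1=\int_0^1\!dx\,\frac{x(1-x)^2}{\Delta(M_1,m_{\tilde e})\Delta(\mu,m_{\tilde e})},\nonumber\\
K_2&=\int_0^1\!dx\,\frac{(1-x)^2(1-\frac32x)}{\Delta(M_2,m_{\tilde e})\Delta(\mu,m_{\tilde e})}.
\end{align}
For equal masses $M$ and $A_e=0$, Eq.~(\ref{Ce}) reproduces the familiar result $\Delta a_e=(5g^2+g'^2)m_e^2\tan\beta/(192\pi^2M^2)$.

We now insert the induced phases and work to first order in $\eta$. This gives $\im C_e=m_e\eta\,G/16\pi^2$, with
\begin{align}
G={}&g'^2J_e\big[(1-\rho)M_1+\epsilon_1(\mu\tan\beta-A_e)\big]
+g^2K_2\,(\epsilon_2\mu\tan\beta-\rho M_2)\nonumber\\
&-\frac{g'^2}{2}K_1\,(\epsilon_1\mu\tan\beta-\rho M_1).
\label{G}
\end{align}
All parameters in $G$ stand for their real parts. Dividing by Eq.~(\ref{Cmu}), using Eq.~(\ref{inv}), and adding the QED term, we arrive at our main formula,
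\beq
\frac1R=\frac1{R_{\rm QED}}-\frac1{R_0}\,\frac{G}{g'^2M_1J_\mu},\qquad
R_0=\frac{8\pi^2v^2\cos^2\beta}{m_\mu^2\,t_{\rm eff}}\simeq9.7\times10^6\cos^2\beta .
\label{main}
\eeq
The terms it omits are discussed in Sec.~6.

\section{Limits on the violation of scaling}

For numerical values we use $g'^2=0.13$ and $g^2=0.41$. Eq.~(\ref{main}) distinguishes three cases.

(a) {\it A single mass scale.} Let $M_1=M_2=\mu=m_A=M$, let the sleptons also have mass $M$, and take $A_e=0$ and small smuon mixing. Then
\[
J_e=J_\mu=K_1=\frac{1}{12M^4},\qquad K_2=\frac{5}{24M^4},\qquad \rho=\sec^2\beta .
\]
The $\epsilon_i$ and the QED term are negligible, and
\beq
R\simeq\frac{R_0}{\frac12(1+5g^2/g'^2)\sec^2\beta-1}\simeq\frac{9.7\times10^6\cos^4\beta}{8.4-\cos^2\beta}.
\eeq
This equals $5\times10^4$, $4\times10^3$ and $1\times10^2$ for $\tan\beta=2$, 4 and 10. By Eq.~(\ref{dmuR}), $|d_\mu|$ is then at most about $4\times10^{-23}\ecm$ for all $\tan\beta\ge2$, whatever the values of $M$ and $A_\mu$. This is below the PSI sensitivity. Thus it is not sufficient to make the electron sector real at $M_X$. The obstacle is the induced phase of $B$.

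(b) {\it A heavy second Higgs doublet.} Keep the spectrum of (a) but let $m_A\to\infty$. Then $\rho\to0$ and the phase of $B$ has no effect. The induced $\im A_e$ remains, and $|R|\simeq R_0$ up to the $\epsilon_i$ terms, which are a 20\% effect at $\tan\beta=4$. For this value of $\tan\beta$ one has $R_0=5.7\times10^5$, and $d_\mu$ can be $(4-5)\times10^{-22}\ecm$ with universal slepton masses.

(c) {\it Heavy selectrons, winos and Higgsinos.} Let $m_{\tilde e}=M_2=\mu=M_S$ and $A_e=0$, with $M_1>0$. Since $\Delta(M_1,M_S)\ge xM_S^2$, we have
\[
J_e\le\frac{1}{2M_S^4},\qquad K_1\le\frac{1}{3M_S^4},\qquad K_2=\frac{5}{24M_S^4}.
\]
To be sure that no cancellation is involved, we add all the terms of Eq.~(\ref{G}) in absolute value. Then $|G|\le\bar G/M_S^4$, where
\begin{align}
\bar G={}&\frac{g'^2}2\big[(1+\rho)M_1+\epsilon_1M_S\tan\beta\big]
+\frac{5g^2}{24}(\rho+\epsilon_2\tan\beta)M_S\nonumber\\
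&+\frac{g'^2}6(\rho M_1+\epsilon_1M_S\tan\beta).
\end{align}
It follows that
\beq
\Big|\frac1R-\frac1{R_{\rm QED}}\Big|\le\delta\equiv\frac{\bar G}{R_0\,g'^2M_1J_\mu M_S^4}.
\label{delta}
\eeq
At fixed $\rho$ the right hand side falls at least as fast as $M_S^{-3}$, while $d_\mu$ is unchanged. Thus $R$ approaches $R_{\rm QED}$. We will see that $M_S$ of a few TeV is enough.

\section{Lifetime of the electroweak vacuum}

A large $T_\mu$ produces a deep charge breaking minimum. Our vacuum must then decay slowly, which requires a bounce action $S$ \cite{coleman} above about 400--410. This condition has been studied numerically in connection with $g_\mu-2$ \cite{endo,cms}. Here we derive a sufficient condition in closed form. It covers all components of the two Higgs doublets, the smuon doublet $\tilde L$ and the singlet $\tilde E$. As usual the remaining scalars are set to zero. Analytic lower bounds on multifield bounces were developed in Refs.~\cite{alp,st}, and we follow the same idea.

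Let $H$ be the combination of Higgs doublets which has the expectation value $v$, and let $H'$ be the orthogonal one. Define
\[
\xi=|H|-v,\qquad s^2=|\tilde L|^2+|\tilde E|^2 .
\]
The couplings of $\tilde L\tilde E$ to $H$ and $H'$ have magnitudes
\beq
a=\frac{|X_\mu|}v,\qquad
a'=|T_\mu\sin\beta+y_\mu\mu\cos\beta|\le a\tan\beta+\frac{|y_\mu\mu|}{\cos\beta}.
\eeq

To bound the potential at a given point in field space, we gauge rotate $H$ into the vacuum direction. We write the $D$ terms as
\[
\tfrac12D^2=D_0\cdot D-\tfrac12D_0^2+\tfrac12(D-D_0)^2,
\]
where $D_0$ is the vacuum value. We write the top-stop correction as $\delta\lambda(|H_2|^2-v_2^2)^2$ with $\delta\lambda>0$, absorbing its quadratic part into the soft mass. We then discard this correction, the term $\frac12(D-D_0)^2$, and the quartic $F$ terms. All three are nonnegative and vanish in the vacuum.

What remains of the Higgs potential is a quadratic form. The vacuum is a stationary point, so the neutral component of $H$ is a null direction of this form. The neutral and charged components of $H'$ have coefficients $m_A^2$ and $m_A^2+M_W^2\cos^22\beta$. At $\xi=0$ and $H'=0$ the slepton terms form the physical mass matrix. They are therefore at least $m_-^2s^2$, provided the muon sneutrino is heavier than $m_-$. Measuring $V$ from the vacuum and using $2|\tilde L||\tilde E|\le s^2$, we find
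\beq
V\ge m_-^2s^2-a|\xi|s^2+m_A^2|H'|^2-a'|H'|s^2 .
\eeq
Completing the squares in $m_-$ and in $|H'|$ gives
\beq
V\ge-k\,\xi^2s^2-\sigma s^4,\qquad k=\frac{a^2}{4m_-^2},\qquad \sigma=\frac{a'^2}{4m_A^2}.
\eeq
Now put $\phi^2=\xi^2+s^2$ and $u=s^2/\phi^2$. For $\sigma<k$ one has $ku(1-u)+\sigma u^2\le k^2/[4(k-\sigma)]$, and so
\beq
V\ge-\lambda\phi^4,\qquad \lambda=\frac{k^2}{4(k-\sigma)}.
\eeq

Consider any bounce. Let $K$ be the integral of its scalar kinetic terms and $U$ the integral of $V$. The gauge field action is nonnegative and scale invariant. Stationarity under a rescaling of the coordinates therefore gives $K+2U=0$ and $S\ge K/2$. The gradient of the modulus of a multiplet never exceeds its covariant derivative, so $K\ge\int(\partial\phi)^2$. Since $\phi$ vanishes at infinity, the sharp Sobolev inequality in four dimensions \cite{talenti} applies:
\[
\Big[\int d^4x\,(\partial\phi)^2\Big]^2\ge\frac{32\pi^2}3\int d^4x\,\phi^4 .
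\]
Hence $K/2=-U\le\lambda\int\phi^4\le3\lambda K^2/32\pi^2$. For a nontrivial solution $K>0$, and we conclude that
\beq
S\ge\frac{8\pi^2}{3\lambda}=\frac{32\pi^2}{3}\,\frac{k-\sigma}{k^2}.
\label{S}
\eeq
For large $m_A$ this reads $S\ge421\,m_-^2v^2/|X_\mu|^2$. A mixing $|X_\mu|\le v\,m_-$ is then safe, whatever the tunneling path.

\section{A muon EDM of $10^{-21}\ecm$}

We choose $\tan\beta=4$, equal diagonal entries in the smuon mass matrix, and
\beq
M_1=370~{\rm GeV},\qquad m_-=380~{\rm GeV},\qquad X_\mu=6.5\times10^4\,i~{\rm GeV}^2 .
\eeq
Then $m_+=524$ GeV and the muon sneutrino has a mass of 451 GeV. In Eq.~(\ref{Jclosed}) we have $p=0.0548$, $q=1.0044$, $f(p)=0.16225$ and $f(q)=0.11356$. This gives $J_\mu=2.74\times10^{-12}$ GeV$^{-4}$. Similarly $I=2.77\times10^{-6}$ GeV$^{-2}$.

Eq.~(\ref{Cmu}) now yields $|C_\mu|=5.42\times10^{-8}$ GeV$^{-1}$, which corresponds to $1.07\times10^{-21}\ecm$. The leading QED correction \cite{dg} multiplies this by $1-(4\alpha/\pi)\ln(\tilde m/m_\mu)=0.92$, so that
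\beq
|d_\mu|\simeq1.0\times10^{-21}\ecm .
\eeq
The Higgsino loops are below one percent of this, and we expect other higher order effects of up to ten percent.

The mass shift is $|\delta m|=0.055$ GeV, and $|y_\mu|v_1=1.13\,m_\mu$. Thus the muon mass is not fine tuned. For these masses Eq.~(\ref{dmax}) allows at most $3.7\times10^{-21}\ecm$ without such tuning. The underlying parameters are $y_\mu=(m_\mu-\delta m)/v_1$ and $T_\mu=(X_\mu+y_\mu\mu v_2)/v_1$. One finds $|T_\mu|\simeq1.5$ TeV, which is of the size of an ordinary soft mass.

Table 1 gives three choices for the heavy spectrum, all belonging to case (c). The entries follow from Eqs.~(\ref{delta}) and (\ref{S}), with $g'^2M_1J_\mu=1.32\times10^{-10}$ GeV$^{-3}$, $R_0=5.7\times10^5$ and $k=0.2416$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & I & II & III\\ \hline
$M_S$, $m_A$ (TeV) & 2, 10 & 2, 20 & 5, 50\\
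$\rho$ & 0.68 & 0.17 & 0.17\\
$\bar G$ (GeV) & 169 & 66 & 120\\
$\delta$ & $1.4\times10^{-7}$ & $5.4\times10^{-8}$ & $2.5\times10^{-9}$\\
lower bound on $|R|$ & $5.7\times10^6$ & $1.1\times10^7$ & $2.7\times10^7$\\
upper bound on $|d_e|$ ($e\,$cm) & $8.5\times10^{-31}$ & $4.3\times10^{-31}$ & $1.8\times10^{-31}$\\
$\sigma$ & 0.0058 & 0.0014 & 0.0002\\
lower bound on $S$ & 425 & 432 & 435\\ \hline
\end{tabular}
\caption{Three spectra with $|d_\mu|\simeq10^{-21}\ecm$. The bounds on $R$ and $d_e$ refer to Eq.~(\ref{main}), with all contributions added in absolute value.}
\end{table}

We have not calculated the terms of Eq.~(\ref{rule}) which lack the large logarithm. Their size can be estimated by power counting, using $|\im(y_\mu^*T_\mu)|=3.9$ GeV. There are three classes.

(i) Two loop diagrams with a smuon loop and a selectron or electron sneutrino line are of order
\[
\frac{e\,g^2m_e\,\im(y_\mu^*T_\mu)}{(16\pi^2)^2M_S^3}.
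\]
This is $8\times10^{-32}\ecm$ at points I and II and $5\times10^{-33}\ecm$ at point III.

(ii) Barr--Zee diagrams with a smuon loop \cite{ckp} need the heavy Higgs doublet, because the coupling of the light Higgs boson to each smuon mass eigenstate is real. They are of order
\[
\frac{e^3m_e\,\mu\tan\beta\;\im(y_\mu^*T_\mu)}{(16\pi^2)^2\tilde m^2m_A^2}.
\]
This is $6\times10^{-32}\ecm$ at point I and $6\times10^{-33}\ecm$ at point III.

(iii) Terms which survive as $M_S,m_A\to\infty$ begin at three loops. The smuon loop gives the Higgs boson a CP odd muon coupling, whose size in Standard Model units is
\[
\tilde\kappa_\mu\simeq\frac{|\delta m|}{m_\mu}\,\frac{\partial\ln I}{\partial\ln v}\approx\frac{|\delta m|}{m_\mu}\,\frac{|X_\mu|^2}{3\tilde m^4}\approx0.02 .
\]
The light fermion formula of Ref.~\cite{bhz} then gives $|d_e|\simeq4\times10^{-31}\tilde\kappa_\mu\ecm$, or about $10^{-32}\ecm$. Electroweak mixing of the muon dipole into the electron dipole is of order $m_em_\mu d_\mu/(16\pi^2v)^2\simeq7\times10^{-35}\ecm$, times logarithms.

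At every point these estimates together are more than twenty times smaller than the experimental limit. At point III they amount to less than 20\% of the QED term. To that accuracy, point III saturates the limit $R=R_{\rm QED}$.

We turn to the remaining constraints. A muon EDM also acts on molecules through a semileptonic operator. With this included, the ThO data give $|d_\mu|<1.7\times10^{-20}\ecm$ \cite{egp}. For our value the effect is thus an equivalent electron EDM of about $7\times10^{-31}\ecm$, which leaves all three points allowed.

For the magnetic moment, $\Delta a_\mu=-1.06\times10^{-8}\cos(\arg X_\mu)$ at fixed $|X_\mu|$. The current value $a_\mu^{\rm exp}-a_\mu^{\rm SM}=(38\pm63)\times10^{-11}$ \cite{wp} is met at $2\sigma$ in a window of width 0.24 rad which contains $\arg X_\mu=\pi/2$. This mild restriction is the only adjustment of the phase that we need.

The LHC slepton exclusions extend to neutralino masses of about 360 GeV \cite{lhc1}, and to smuon masses of 350 GeV for compressed spectra \cite{lhc2}. Our masses lie beyond both. The Higgs boson mass is obtained at $\tan\beta=4$ with stops of some tens of TeV \cite{bgss}. The stop parameters are real and do not enter Eq.~(\ref{main}).

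Two qualifications should be stated. Keeping the smuons light in such a spectrum requires a tuning of CP even soft masses, as does keeping the weak scale light. Also, we have not imposed cosmological conditions beyond the zero temperature lifetime of the vacuum.

\section{Conclusions}

In this paper we have calculated the violation of EDM scaling produced by a complex smuon trilinear coupling, including the electron EDM which this coupling itself induces. The result is Eq.~(\ref{main}). For a single supersymmetric mass scale, the induced phase of $B$ keeps the muon EDM out of reach of the PSI experiment. A heavy second Higgs doublet raises the enhancement to about $10^7\cos^2\beta$. If the selectrons, winos and Higgsinos are also in the range of a few TeV, the enhancement reaches about $3\times10^7$. This is five orders of magnitude more than in Refs.~\cite{in1,in2}, and no model can exceed it without a cancellation against the QED contribution.

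The corresponding muon EDM can be $10^{-21}\ecm$ in a long lived vacuum, with no lepton flavor violation and no fine tuning of the muon mass. Such a signal at PSI would be accompanied by smuons near 400 GeV and by an electron EDM of order $10^{-31}\ecm$ or larger, so that it could be checked in two independent ways.

\end{document}
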